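\documentclass[reqno]{amsart}
\usepackage{enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\title[Modes in multistate promoter models]{Counting modes in multistate promoter models of stochastic gene expression via stick-breaking measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\one}{\vec 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}[1]{{\mathbf E\left[ #1\right]}}
\renewcommand{\P}{{\mathbf P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}

\begin{document}

\begin{abstract}
We determine how many modes the stationary mRNA distribution can have in the multistate promoter model of gene expression. Over all choices of rates, the largest number is $1$, $2$ and $4$ for promoters with one, two and three states, and there is no bound once there are four states. Thus the modes may outnumber the states, contrary to what the slow switching limit suggests.
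For promoters with a single active state, we show that detailed balance allows at most two modes, however many inactive states there are, while one irreversible four-state generator yields arbitrarily many. The arguments start from the `stick-breaking' form of the stationary distribution, and include a shape theorem for products of Beta variables with interlacing parameters.
\end{abstract}

\maketitle

\section{Introduction}

Histograms of mRNA counts in a population of identical cells sometimes show several peaks. These peaks are commonly read as phenotypes, each tied to a state of the promoter of the gene. Since the promoter is not observed, one would like to know what the number of peaks really says about it.

The standard setting for this question is the multistate promoter process $(E,M)$. The promoter $E$ is a Markov chain with generator $G$ on a set $\X$ of $n$ states. While $E=i$, molecules of mRNA are made at rate $\beta_i\geq 0$. Each molecule degrades at rate $\delta>0$, and $M$ counts those present. The promoter is called `refractory' when only one $\beta_i$ is positive.

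When $n=2$, the stationary law of $M$ is a Poisson-Beta mixture \cite{Peccoud}. Its shapes were classified in \cite{Jiao}, and there are at most two modes. For general $n$, in the limit of slow switching, the law becomes a mixture of $n$ Poisson distributions, with at most $n$ modes; see \cite{AlRadhawi}, \cite{Thomas}. Multimodal examples at finite rates are computed in \cite{Innocentini}, \cite{ZhangZhou}, and the latter work attributes multimodality to the presence of several active states. Exact formulas for refractory promoters are found in \cite{Herbach}, \cite{ZhouZhang}. These works suggest two rules: that $n$ states give at most $n$ modes, and that one active state gives at most two. To our knowledge, for $n\geq 3$ neither rule has been proved or disproved at general rates, and no other upper bound is known.

In this context, our first aim is to find the largest number of modes for each $n$. The answer is
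$$1,\ 2,\ 4,\ \infty,\ \infty,\ \ldots\qquad\text{for } n=1,2,3,4,5,\ldots,$$
so the first rule fails already for three states.

A second aim is to decide the rule for refractory promoters. It holds when $n\leq 3$, and for every $n$ when $G$ satisfies detailed balance. Without detailed balance, it fails for each $n\geq 4$.

A third aim, on which the second depends, is to describe the shape of the density of a product of Beta variables with interlacing parameters.

\medskip

{\it Aim 1.} Our starting point is the result of Lippitt, Sethuraman and Tang \cite{LST} that, in stationarity, $M$ is Poisson with a random mean $\Lambda$ obtained by breaking a stick along the time-reversed promoter chain. Modes of $M$ are governed by those of the density $p$ of $\Lambda$. Removing the first stick gives an integral formula for $p$, which provides its behavior at the singular points $\beta_i$ and is stable when rates tend to zero. For three states, we derive a second order equation which limits $p'$ to five sign changes. A perturbation of the two-state model with uniform $p$ attains all five (Theorem \ref{general_thm}).

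\medskip

{\it Aim 2.} For a refractory promoter, removing the first stick gives a scalar recursion for the Mellin transform of $\Lambda$. A cycle of three inactive states can be tuned so that the leading singularities associated to $p'$ are not real, and then $p$ oscillates infinitely often near $0$. Under detailed balance the singularities are real, and $\Lambda$ is a product of Beta variables as in \cite{Herbach} (Theorem \ref{refractory_thm}).

\medskip

{\it Aim 3.} We show that the density of minus the logarithm of such a product is first log-concave and then log-convex (Proposition \ref{shape_prop}). We examine a Volterra equation at the first point where this could fail, in the tradition of unimodality proofs for self-decomposable laws \cite{Yamazato}. The contradiction comes from a polynomial with more zeros than its degree permits.

\medskip

The paper is arranged as follows. Section \ref{def_sect} recalls the stick-breaking construction and relates modes of $M$ to those of $p$. Section \ref{general_sect} states Theorem \ref{general_thm} and treats three states. Section \ref{refractory_sect} concerns refractory promoters and completes the proof of Theorem \ref{general_thm}. Proposition \ref{shape_prop} is proved in Section \ref{shape_sect}, and Section \ref{conclusion} concludes.

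\section{Stick-breaking representation and other definitions}
\label{def_sect}

After fixing conventions in Section \ref{notation}, we state the stick-breaking form of the stationary law in Section \ref{stick}. We draw its consequences for densities in Section \ref{densities}, and for modes in Section \ref{poisson}.

\subsection{Notation and conventions}
\label{notation}

\begin{enumerate}[$\bullet$]
\item The generator $G$ is irreducible on $\X$, with stationary distribution $\mu$ and exit rates $q_i=-G_{i,i}$. Its time reversal is $G^*_{i,j}=\mu_jG_{j,i}/\mu_i$. Detailed balance means $G^*=G$.
\item Time is scaled so that $\delta=1$. In general, $G$ and $\beta$ should be replaced by $G/\delta$ and $\beta/\delta$.
\item $\pi$ is the stationary mass function of $M$ on $\N_0=\{0,1,2,\ldots\}$, and $\pi(-1)=0$.
\item $D(v)$ is the diagonal matrix with entries $v_i$, and $\one$ is the vector of ones.
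\item Zero values are discarded when counting sign changes.
\end{enumerate}

\begin{defi}[Modes]
A mode of $\pi$ is an interval of integers on which $\pi$ is constant, and at whose two neighbors $\pi$ is strictly smaller.
\end{defi}

There are at least $m$ modes exactly when one can find $x_1<z_1<x_2<\cdots<z_{m-1}<x_m$ with
\begin{equation}\label{oscillation}
\pi(z_j)<\min\{\pi(x_j),\pi(x_{j+1})\},\qquad 1\leq j<m.
\end{equation}
Hence an upper bound on the number of modes passes to pointwise limits.

\subsection{The stick-breaking form of the stationary distribution}
\label{stick}

We use the `clumped' version of the construction, which goes back to \cite{DLS}.

\begin{theorem}[cf. Proposition 2.3 and Theorem 3.7 \cite{LST}]\label{LST_thm}
Let $n\geq 2$. Let $(T_j)_{j\geq 1}$ be a Markov chain with initial law $\mu$ which moves from $i$ to $k\neq i$ with probability $G^*_{i,k}/q_i$. Given this chain, let $(Z_j)_{j\geq 1}$ be independent with $Z_j\sim{\rm Beta}(1,q_{T_j})$. Put
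\begin{equation}\label{Lambda}
\Lambda=\sum_{j\geq 1}\beta_{T_j}\,Z_j\prod_{l<j}(1-Z_l).
\end{equation}
Then the stationary law of $(E,M)$ is that of $(T_1,{\rm Poisson}(\Lambda))$.
\end{theorem}

The stick lengths in \eqref{Lambda} sum to one. So the formula makes sense for real $\beta$, and an affine change of $\beta$ produces the same change of $\Lambda$.

\subsection{Densities from the first stick}
\label{densities}

Define the measures
$$\rho_i(dx)=\P(T_1=i,\Lambda\in dx),\qquad \sigma_i=\sum_{j\neq i}G_{j,i}\,\rho_j.$$
Removing the first stick, on the event $T_1=i$ we have
\begin{equation}\label{first_stick}
\Lambda=\beta_i+(1-Z_1)(\Lambda'-\beta_i),\qquad \P(T_1=i,\Lambda'\in dz)=\sigma_i(dz)/q_i.
\end{equation}
Given $T_1=i$, the variable $1-Z_1$ is independent of $\Lambda'$ and has distribution function $t^{q_i}$ on $[0,1]$.

The differential system in the next lemma is the familiar stationary equation of the associated piecewise deterministic process (cf. \cite{Herbach}). We will also need the integral form.

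\begin{lemma}\label{density_lem}
Suppose $\beta$ is not constant. Then $\rho_i$ has the density
\begin{equation}\label{integral}
p_i(x)=|x-\beta_i|^{q_i-1}\int_{I_i(x)}|z-\beta_i|^{-q_i}\,\sigma_i(dz),
\end{equation}
where $I_i(x)=(x,\infty)$ for $x>\beta_i$ and $I_i(x)=(-\infty,x)$ for $x<\beta_i$. Away from $\beta_i$, it is continuous, and it is positive on $(\min\beta,\max\beta)$. Away from all the $\beta_j$, it is real-analytic, and
\begin{equation}\label{system}
(x-\beta_i)p_i'=(q_i-1)p_i-\sum_{j\neq i}G_{j,i}p_j,\qquad \sum_i(x-\beta_i)p_i=0.
\end{equation}
If $\beta_i\in(\min\beta,\max\beta)$ differs from all other $\beta_j$, then $p_i$ has a two-sided limit at $\beta_i$. The limit is finite if $q_i>1$ and infinite otherwise.
\end{lemma}

\begin{proof}
By \eqref{first_stick}, $\rho_i$ is the sum of a part with density \eqref{integral} and an atom of mass $\sigma_i(\{\beta_i\})/q_i$ at $\beta_i$. For fixed $b$, the masses $\rho_i(\{b\})$ therefore vanish off the proper subset $\{i:\beta_i=b\}$. On this subset they form a left null vector of the corresponding principal submatrix of $G$. That submatrix is invertible by irreducibility, so there are no atoms.

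Continuity follows from \eqref{integral}. For positivity, note that the chain can go from any state to one with extreme $\beta$ using short sticks, and then break a long one. So each $\sigma_i$ charges all neighborhoods of $\min\beta$ and $\max\beta$. Differentiating \eqref{integral} gives the linear system, and hence analyticity. Also, \eqref{first_stick} gives
$$q_i\rho_i((x,\infty))=\sigma_i((x,\infty))-(x-\beta_i)p_i(x).$$
Summing over $i$ yields the second relation in \eqref{system}, as $\sum_i\sigma_i=\sum_iq_i\rho_i$.

In the last claim, $\sigma_i$ has a density $s_i$ which is continuous and positive at $\beta_i$, and
$$p_i(\beta_i\pm t)=\int_1^\infty v^{-q_i}s_i(\beta_i\pm tv)\,dv.$$
If $q_i\leq 1$, this diverges as $t\downarrow 0$ by Fatou's lemma. If $q_i>1$, the range $tv>\eta$ contributes $O(t^{q_i-1})$ for each $\eta>0$, and the limit is $s_i(\beta_i)/(q_i-1)$.
\end{proof}

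We write $p=\sum_ip_i$ for the density of $\Lambda$.

Relation \eqref{first_stick} also gives $\int[(x-\beta_i)\varphi'+q_i\varphi]\,d\rho_i=\int\varphi\,d\sigma_i$ for $\varphi=(x-\beta_i)^k$, and so for all polynomials. Hence the vectors $m_k=(\int x^kd\rho_i)_{i\in\X}$ satisfy (cf. Section 3.1 \cite{LST})
\begin{equation}\label{moments}
(kI-G^T)\,m_k=kD(\beta)\,m_{k-1}\quad (k\geq 1),\qquad m_0=\mu.
\end{equation}
Since $\Lambda$ is bounded, it follows that $\pi$ depends continuously on $(G,\beta)$. In particular, it is enough to prove an upper bound on the number of modes for a dense set of parameters.

\subsection{Modes of Poisson mixtures}
\label{poisson}

The first part of the next lemma is a standard use of total positivity \cite{Karlin}. Its unimodal case is due to Holgate \cite{Holgate}.

\begin{lemma}\label{poisson_lem}
Let $\Lambda\geq 0$ be bounded, with density $p$.
\begin{enumerate}[(a)]
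\item Suppose $(0,\infty)$ can be cut into $r+1$ intervals on which $p$ is monotone, in alternating directions. Then ${\rm Poisson}(\Lambda)$ has at most $1+r/2$ modes. If it has exactly $1+r/2$, then one of them contains $0$.
\item Let $m\geq 2$ and $0<\xi_1<\cdots<\xi_{2m-2}$. Suppose $p$ is continuous on $[\xi_1,\xi_{2m-2}]$, and $(-1)^jp'(\xi_j)>0$ for all $j$. Then ${\rm Poisson}(c\Lambda)$ has at least $m$ modes for all large $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_k(x)=x^ke^{-x}/k!$, so that $\pi(k)=\int\gamma_kp\,dx$ and $\gamma_k'=\gamma_{k-1}-\gamma_k$.

(a) The truncation $p_K=\min(p,K)$ has bounded variation, and the signed measure $dp_K$ has at most $r$ sign changes on $(0,\infty)$. For $k\geq 1$,
$$\int(\gamma_k-\gamma_{k-1})\,p_K\,dx=\int_{(0,\infty)}\gamma_k\,dp_K.$$
The kernel $x^k$ is totally positive, so integration against it does not increase the number of sign changes (Chapter 5 \cite{Karlin}). Letting $K\uparrow\infty$, the sequence $(\pi(k)-\pi(k-1))_{k\geq 1}$ has at most $r$ sign changes. On the other hand, $m$ modes force at least $2m-2$ sign changes, and at least $2m-1$ if no mode contains $0$.

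(b) Let $z_j$ minimize $p$ on $[\xi_{2j-1},\xi_{2j}]$. Let $x_1=\xi_1$ and $x_m=\xi_{2m-2}$, and for $1<j<m$ let $x_j$ maximize $p$ on $[\xi_{2j-2},\xi_{2j-1}]$. Then \eqref{oscillation} holds with $p$ in place of $\pi$.

For $x>0$ and $k=\lfloor cx\rfloor$, the probability densities $t\mapsto c\gamma_k(ct)$ concentrate at $x$ as $c\uparrow\infty$, and tend to $0$ uniformly outside each neighborhood of $x$. Thus $c\,\P({\rm Poisson}(c\Lambda)=\lfloor cx\rfloor)\rightarrow p(x)$ at continuity points of $p$, and the strict inequalities carry over.
\end{proof}

\section{The largest number of modes of a multistate promoter}
\label{general_sect}

Let $\mathcal N(n)$ be the supremum of the number of modes of $\pi$, over all irreducible generators on $n$ states and all $\beta\in[0,\infty)^n$. Our first main result is the following.

\begin{theorem}\label{general_thm}
We have $\mathcal N(1)=1$, $\mathcal N(2)=2$, $\mathcal N(3)=4$, and $\mathcal N(n)=\infty$ for all $n\geq 4$.
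\end{theorem}

The first two values are known. When $\beta$ is constant, $\pi$ is Poisson. When $n=2$ and $\beta_1\neq\beta_2$, $\Lambda$ is an affine image of a Beta variable. Then Lemma \ref{poisson_lem} applies with $r=3$, and a U-shaped Beta density gives two modes.

We show $\mathcal N(3)\leq 4$ in Section \ref{upper_sect} and $\mathcal N(3)\geq 4$ in Section \ref{example_sect}. The case $n\geq 4$ is contained in Theorem \ref{refractory_thm}(c) below.

\subsection{An upper bound for three states}
\label{upper_sect}

\begin{prop}\label{three_prop}
If $n=3$, then $\pi$ has at most four modes. If also $\beta_1=\beta_2=0$, then it has at most two.
\end{prop}

\begin{proof}
By density, we may assume that $I+G$ is invertible and that $\one,\beta,G\beta$ are linearly independent. In the first claim, we may also assume $\beta_1<\beta_2<\beta_3$. In the second, independence just means $\beta_3>0$ and $G_{1,3}\neq G_{2,3}$.

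{\it Step 1: A scalar equation.} Put $u=x\one-\beta$, $U=u_1u_2u_3$, and
$$a=D(u)(I+G)^{-1}u,\qquad w=(2I+G)\,(u_2u_3,\ u_1u_3,\ u_1u_2)^T.$$
Let ${\bf p}=(p_1,p_2,p_3)^T$. The system \eqref{system} and its derivative read
$$D(u){\bf p}'=-(I+G^T){\bf p},\qquad D(u){\bf p}''=-(2I+G^T){\bf p}',\qquad u\cdot{\bf p}=0.$$
Therefore
$$\one\cdot{\bf p}'=p',\qquad u\cdot{\bf p}'=-p,\qquad w\cdot{\bf p}'=-Up'',\qquad a\cdot{\bf p}'=0.$$
Define the polynomials $L=\det(\one,a,u)$, $Q=\det(\one,a,w)$ and $N=\det(w,a,u)$. By Cramer's rule, $Lw=N\one+\det(\one,w,u)\,a+Qu$. Taking the scalar product with ${\bf p}'$ gives
\begin{equation}\label{scalar}
LU\,p''+N\,p'=Q\,p.
\end{equation}

Let $\tilde\beta=(I+G)^{-1}\beta$. Since $G\one=0$, modulo multiples of $\one$ we have
$$u\equiv-\beta,\qquad a\equiv-x(\beta+\tilde\beta)+D(\beta)\tilde\beta,$$
and $w$ is of degree at most one in $x$. Hence $\deg L\leq 1$ and $\deg Q\leq 2$. The coefficient of $x$ in $L$ is $\det(\one,\tilde\beta,\beta)$, which is nonzero by our independence assumption.

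{\it Step 2: Sign changes.} Suppose $\beta_1<\beta_2<\beta_3$. Cut $(\beta_1,\beta_3)$ at the zeros of $u_2LQ$, listed with multiplicity and allowing empty intervals. This gives at most five intervals, on which the sign of $Q/(LU)$ alternates. On each, take $\omega>0$ with $\omega'/\omega=N/(LU)$. Then \eqref{scalar} becomes
$$(\omega p')'=\omega p\,\frac{Q}{LU}.$$
As $p>0$, the signs of $p'$ form a subsequence of $(-,+)$ on intervals where $Q/(LU)>0$, and of $(+,-)$ on the others. If $Q\equiv 0$, we cut only at the zeros of $u_2L$; then $\omega p'$ is constant on each piece and both descriptions hold.

Joining five alternating blocks, we find that $p'$ has at most five sign changes in $(\beta_1,\beta_3)$. By Lemma \ref{density_lem}, $p$ is continuous there as a function into $(0,\infty]$. The rise from $0$ at $\beta_1$ and the fall to $0$ at $\beta_3$ add at most two intervals of monotonicity. So Lemma \ref{poisson_lem}(a) applies with $r=7$, and there are at most four modes.

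{\it Step 3: The refractory case.} Suppose $\beta_1=\beta_2=0$. Then $D(\beta)\tilde\beta$ is a multiple of $\beta$, so $L=x\det(\one,\tilde\beta,\beta)$. Also $w\equiv x(2I+G)\beta$ modulo $\one$, so $Q$ is $x$ times a polynomial of degree at most one. Only one cut in $(0,\beta_3)$ is now needed, and $p'$ has at most two sign changes. Lemma \ref{poisson_lem}(a) applies with $r=3$.
\end{proof}

\subsection{A three-state promoter with four modes}
\label{example_sect}

When two states exchange at rate one, $\Lambda$ is uniform. We add a rarely visited third state, so that the shape of $p$ is decided at first order in the perturbation.

\begin{prop}\label{four_prop}
Let
$$G=\begin{pmatrix}
-1+2\eps & 1265\,\eps & 1-1267\,\eps\\
0 & -3/2 & 3/2\\
1-2268\,\eps & 2240\,\eps & -1+28\,\eps
\end{pmatrix},\qquad \beta=c\,(0,1,15).$$
For each small $\eps>0$, the law $\pi$ has four modes for all large $c$.
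\end{prop}

\begin{proof}
After an affine change, we work with $\beta=(-\ell,0,1)$, where $\ell=1/14$. Put $d=1+\ell$.

{\it Step 1: An identity for $p'$.} The second relation in \eqref{system} is $(1-x)p_3=(x+\ell)p_1+xp_2$. It gives
$$(1-x)p=d\,p_1+p_2,\qquad (x+\ell)p-d\,p_3=\ell p_2.$$
The equation for state $1$ is $(x+\ell)p_1'=-2\eps p_1-(1-2268\,\eps)p_3$. Differentiating the first identity above and using the second, we get
\begin{equation}\label{exact}
(x+\ell)(1-x)\,p'=\ell p_2+(x+\ell)p_2'-2d\eps\,p_1+2268\,d\eps\,p_3.
\end{equation}

{\it Step 2: The limit $\eps\downarrow 0$.} We have $\mu\rightarrow(1/2,0,1/2)$. By \eqref{moments}, $\rho_2\rightarrow 0$, and $\rho_1,\rho_3$ converge weakly to the measures of the two-state model with both rates equal to one. These have densities $(1-x)/d^2$ and $(x+\ell)/d^2$ on $(-\ell,1)$. By \eqref{integral}, $p_1$ and $p_3$ converge pointwise to these densities.

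Moreover $\sigma_2/\eps=1265\rho_1+2240\rho_3$ converges weakly to the measure with density $(1425+975x)/d^2$. So, by \eqref{integral} and \eqref{system}, $d^2p_2/\eps\rightarrow h$ and $d^2p_2'/\eps\rightarrow h'$ at each $x\in(-\ell,1)\setminus\{0\}$, where
$$xh'=\tfrac12h-1425-975x,\qquad h(-\ell)=h(1)=0.$$
Solving,
$$h(x)=2850-1950\,x-C_\pm\sqrt{|x|}\quad\text{for }\pm x>0,$$
with $C_+=900$ and $C_->0$. By \eqref{exact}, $d^2(x+\ell)(1-x)p'/\eps$ converges to
$$S(x)=\ell h+(x+\ell)h'-2d(1-x)+2268\,d\,(x+\ell).$$

{\it Step 3: Signs.} On the left of $0$, we have $S(-\ell+)=-2d^2<0$ and $S(0-)=+\infty$. On the right, with $s=\sqrt x\in(0,1)$,
$$14\,S=4800s^2-7200s+3300-\frac{450}{s}=\frac{150}{s}\,(4s-1)(2s-1)(4s-3).$$
Thus there are six points of $(-\ell,1)\setminus\{0\}$ at which $S$ has the signs $-,+,-,+,-,+$, in this order. For small $\eps$, the same is true of $p'$. Since $q_2=3/2>1$, Lemma \ref{density_lem} shows that $p$ is continuous on $(-\ell,1)$. Lemma \ref{poisson_lem}(b) now gives at least four modes, and Proposition \ref{three_prop} shows there are no more.
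\end{proof}

The inequalities \eqref{oscillation} are strict. Hence the four modes persist on an open set of parameters, and in particular with all rates positive.

\section{Refractory promoters and detailed balance}
\label{refractory_sect}

We now suppose $n\geq 2$, label the active state $0$, and take $\beta_0>0$ and $\beta_i=0$ for $i\neq 0$. Let $H$ be the submatrix of $G$ on the inactive states, and let $g=(G_{0,i})_{i\neq 0}$ be the row of rates out of the active state.

\begin{theorem}\label{refractory_thm}
Consider a refractory promoter on $n$ states.
\begin{enumerate}[(a)]
\item If $G$ satisfies detailed balance, then $\pi$ has at most two modes. If it has two, then one of them contains $0$. If all eigenvalues of $-H$ are at least $\delta$, then it has only one.
\item If $n\leq 3$, then $\pi$ has at most two modes, for every $G$.
\item For each $n\geq 4$, there is a generator $G$ for which the number of modes of $\pi$ tends to infinity as $\beta_0\uparrow\infty$.
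\end{enumerate}
\end{theorem}

Part (b) was shown in Section \ref{general_sect}. For the other parts, we normalize $\Lambda$ by taking $\beta_0=1$; the general case multiplies $\Lambda$ by $\beta_0$.

\subsection{A recursion for the Mellin transform}

For integer $s$, the following recursion is contained in the moment formulas of \cite{Herbach}, \cite{LST}.

\begin{lemma}\label{mellin_lem}
For ${\rm Re}\,s\geq 0$, the function $\mathcal M(s)=\E{\Lambda^s}$ satisfies
\begin{equation}\label{mellin}
\mathcal M(s)=\Phi(s)\,\mathcal M(s+1),\qquad\text{where}\quad \Phi(s)=1+g\,(sI-H)^{-1}\one.
\end{equation}
\end{lemma}

\begin{proof}
The second relation in \eqref{system} says $p_0=xp$, so $\int x^sd\rho_0=\mathcal M(s+1)$. For $i\neq 0$, \eqref{first_stick} gives $(s+q_i)\int x^sd\rho_i=\int x^sd\sigma_i$. Hence the row vector $(\int x^sd\rho_i)_{i\neq 0}$ equals $\mathcal M(s+1)\,g(sI-H)^{-1}$. Now sum over all states.
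\end{proof}

\subsection{Four states and arbitrarily many modes}

\begin{proof}[Proof of Theorem \ref{refractory_thm}(c)]
On $\X=\{0,1,2,3\}$, take the nonzero switching rates
$$G_{0,1}=\kappa,\qquad G_{1,2}=G_{2,3}=\frac43,\qquad G_{3,1}=\frac1{48},\qquad G_{3,0}=\frac{21}{16}.$$
An inactive period consists of a geometric number of rounds through $1,2,3$, and its duration has Laplace transform $63/((3s+4)^3-1)$. Since $g(sI-H)^{-1}\one$ is $\kappa$ times the Laplace transform of the tail of this duration,
$$\Phi(s)=1+\frac{\kappa}{s}\left(1-\frac{63}{(3s+4)^3-1}\right).$$
The poles of $\Phi$ are simple, and lie at $-1$, at $s_*=-\frac32+\frac{\sqrt3}{6}{\rm i}$, and at $\bar s_*$. The formula
$$\mathcal M(s)=\Phi(s)\,\Phi(s+1)\,\mathcal M(s+2)$$
continues $\mathcal M$ to ${\rm Re}\,s>-2$, where its only possible poles are these three.

As $\kappa\downarrow 0$, we have $\E{\Lambda}=\mu_0\rightarrow 1$, so $\Lambda\rightarrow 1$ in probability. Therefore $\Phi(s_*+1)\mathcal M(s_*+2)\rightarrow 1$. Fix $\kappa>0$ so small that this product is nonzero. Then $s_*$ is a pole of $\mathcal M$.

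Suppose $p'$ did not change sign on some interval $(0,x_0]$ with $x_0<1$. Then $p$ would be monotone and integrable there, so $xp(x)\rightarrow 0$ as $x\downarrow 0$. Integrating by parts, for ${\rm Re}\,s>0$,
\begin{equation}\label{landau}
\int_0^{x_0}x^{s+1}p'(x)\,dx=-(s+1)\mathcal M(s)+\text{an entire function}.
\end{equation}
Landau's theorem states that the Laplace transform of a function of constant sign is singular at the real point of its line of convergence (Chapter II \cite{Widder}). The right side of \eqref{landau} is holomorphic near every real $s>-2$. Hence the integral converges, and is holomorphic, throughout ${\rm Re}\,s>-2$. This contradicts the pole at $s_*$.

So $p'$ changes sign infinitely often in $(0,1)$, and Lemma \ref{poisson_lem}(b) applies for every $m$.

For $n>4$, replace state $1$ by $n-3$ copies. Let each transition into $1$ choose a copy uniformly, and let each copy move to $2$ at rate $4/3$. This does not change the law of $M$.
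\end{proof}

This also completes the proof of Theorem \ref{general_thm}.

\subsection{Detailed balance and products of Beta variables}

Given $J\geq 1$ and real numbers
\begin{equation}\label{interlace}
a_1<b_1<a_2<b_2<\cdots<a_J<b_J,
\end{equation}
define on $(0,\infty)$ the convolution
\begin{equation}\label{f_def}
f=f_1*\cdots*f_J,\qquad f_j(y)=\frac{e^{-a_jy}(1-e^{-y})^{b_j-a_j-1}}{\Gamma(b_j-a_j)}.
\end{equation}
Its Laplace transform is $\hat f(s)=\prod_j\Gamma(s+a_j)/\Gamma(s+b_j)$, for $s>-a_1$. When $a_1>0$, $f$ is proportional to the density of $-\log\prod_jB_j$, for independent $B_j\sim{\rm Beta}(a_j,b_j-a_j)$. Series expansions for such densities are given in \cite{Dunkl}. We do not assume $a_1>0$, so $f$ may grow at infinity.

\begin{prop}\label{shape_prop}
Under \eqref{interlace}, there is $y_0\in[0,\infty]$ such that $\log f$ is concave on $(0,y_0)$ and convex on $(y_0,\infty)$.
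\end{prop}

We postpone the proof to Section \ref{shape_sect}.

\begin{proof}[Proof of Theorem \ref{refractory_thm}(a)]
Under detailed balance, $-H$ is self-adjoint and positive definite for the inner product $\langle\cdot,\cdot\rangle_\mu$ with weights $(\mu_i)_{i\neq 0}$. Also $\mu_0G_{0,i}=\mu_iG_{i,0}=-\mu_i(H\one)_i$. By the spectral theorem,
$$\Phi(s)=1+\mu_0^{-1}\big\langle-H\one,(sI-H)^{-1}\one\big\rangle_\mu=1+\sum_{j=1}^J\frac{r_j}{s+a_j},$$
where $0<a_1<\cdots<a_J$ are among the eigenvalues of $-H$, and all $r_j>0$. This function has one zero between consecutive poles, and one to the left of $-a_J$. So $\Phi(s)=\prod_j(s+b_j)/(s+a_j)$, with \eqref{interlace}.

By \eqref{mellin}, $\Lambda$ has the moments, and therefore the law, of $\prod_jB_j$ (cf. \cite{Herbach}). Thus $p(e^{-y})$ is a constant multiple of $e^yf(y)$. By Proposition \ref{shape_prop}, the logarithmic derivative $1+f'/f$ of this function is first nonincreasing and then nondecreasing. Its signs form a subsequence of $(+,-,+)$.

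Now return to $x=e^{-y}$, and recall that $p=0$ for $x>1$. On $(0,\infty)$, the density $p$ is nonincreasing, then nondecreasing, then nonincreasing. Lemma \ref{poisson_lem}(a), with $r=2$, gives the first two claims.

If $a_1\geq 1$, then $e^yf(y)$ has a finite Laplace transform for every $s>0$. So $1+f'/f$ cannot be positive at a point beyond which it is nondecreasing. The first interval of decrease of $p$ is then absent, and we may take $r=1$.
\end{proof}

\section{A zero counting argument and proof of Proposition \ref{shape_prop}}
\label{shape_sect}

Let $\psi=f'/f$. We must show that $\psi$ is first nonincreasing and then nondecreasing.

\medskip

{\it Step 1: The first local maximum.} Put $\theta_j=b_j-a_j$ and $\theta=\sum_j\theta_j$. We can write $f_j(y)=y^{\theta_j-1}g_j(y)/\Gamma(\theta_j)$, with $g_j$ analytic in the strip $|{\rm Im}\,y|<2\pi$ and positive on $\R$. Then
$$f(y)=\frac{y^{\theta-1}}{\Gamma(\theta)}\,\mathbf E\Big[\prod_jg_j(yY_j)\Big],$$
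where $(Y_j)$ is Dirichlet with parameters $(\theta_j)$. Hence $\psi'$ is meromorphic near $[0,\infty)$. Unless it vanishes identically, it has finitely many zeros in each bounded subinterval of $(0,\infty)$.

Suppose the proposition is false. Then there is a smallest $y>0$ at which $\psi'$ changes sign from $+$ to $-$, and we fix this $y$ from now on. On $(0,y)$, the function $\psi$ is either strictly increasing, or strictly decreasing and then strictly increasing.

Adding a constant $t$ to all $a_j$ and $b_j$ preserves \eqref{interlace} and replaces $\psi$ by $\psi-t$. So we may assume $\psi(y)=0$. Then
\begin{equation}\label{double}
f'(y)=f''(y)=0,
\end{equation}
and there is $z_0\in[0,y)$ such that
\begin{equation}\label{one_turn}
f'>0\ \text{ on }(0,z_0),\qquad f'<0\ \text{ on }(z_0,y).
\end{equation}

\medskip

{\it Step 2: A polynomial of small degree.} Define the entire functions
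$$V(\lambda)=\int_0^ye^{-\lambda(y-z)}f(z)\,dz,\qquad W(\lambda)=f(y)-\lambda V(\lambda),$$
and the polynomials $A(\lambda)=\prod_j(a_j-\lambda)$ and $B(\lambda)=\prod_j(b_j-\lambda)$. Write
$$\frac{\hat f(s)}{\hat f(s+1)}=\prod_j\frac{s+b_j}{s+a_j}=1+\sum_j\frac{r_j}{s+a_j}.$$
With $e_\lambda(z)=e^{-\lambda z}$ and $F=e_1f$, this is the Volterra equation $f=F+\sum_jr_j\,e_{a_j}*F$. We convolve it with $e_\lambda$ and evaluate at $y$. Since $(e_\lambda*F)(y)=e^{-y}V(\lambda-1)$ and $e_\lambda*e_a=(e_\lambda-e_a)/(a-\lambda)$, we obtain
$$V(\lambda)-e^{-y}\frac{B(\lambda)}{A(\lambda)}V(\lambda-1)=-e^{-y}\sum_j\frac{r_jV(a_j-1)}{a_j-\lambda}.$$
Thus $A(\lambda)V(\lambda)-e^{-y}B(\lambda)V(\lambda-1)$ is a polynomial. It follows that
\begin{align*}
\Delta(\lambda)&:=(1-\lambda)A(\lambda)W(\lambda)+e^{-y}\lambda B(\lambda)W(\lambda-1)\\
&\ =f(y)\big[(1-\lambda)A(\lambda)+e^{-y}\lambda B(\lambda)\big]-\lambda(1-\lambda)\big[A(\lambda)V(\lambda)-e^{-y}B(\lambda)V(\lambda-1)\big]
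\end{align*}
is also a polynomial.

As $\lambda\uparrow\infty$, Taylor expansion of $f$ at $y$ gives $W(\lambda)=f'(y)\lambda^{-1}-f''(y)\lambda^{-2}+O(\lambda^{-3})$. By \eqref{double}, $\Delta(\lambda)=O(\lambda^{J-2})$. That is,
\begin{equation}\label{degree}
\deg\Delta\leq J-2,
\end{equation}
which for $J=1$ means $\Delta\equiv 0$.

\medskip

{\it Step 3: The function $W$ has one real zero.} Let $\chi(\lambda)=e^{\lambda(y-z_0)}W(\lambda)$ and $\varphi_\lambda(z)=(z-z_0)e^{\lambda(z-z_0)}$, for real $\lambda$. Then
$$\chi'(\lambda)=\varphi_\lambda(y)f(y)-\int_0^y\varphi_\lambda'f\,dz=\lim_{z\downarrow 0}\varphi_\lambda(z)f(z)+\int_0^y\varphi_\lambda f'\,dz.$$
If $z_0>0$, the limit is finite and nonpositive. If $z_0=0$, it is zero because $zf(z)=O(z^\theta)$. By \eqref{one_turn},
$$\chi'(\lambda)\leq\int_{z_0}^y\varphi_\lambda f'\,dz<0,$$
and this bound decreases with $\lambda$. Hence $\chi(\lambda)\rightarrow-\infty$ as $\lambda\uparrow\infty$, while $\chi(0)=f(y)>0$. So $W$ has exactly one real zero $\lambda_*$, which is simple and positive. We may write $W(\lambda)=(\lambda_*-\lambda)\Omega(\lambda)$, with $\Omega$ entire and positive on $\R$. Therefore
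\begin{equation}\label{split}
\Delta(\lambda)=P_1(\lambda)\,\Omega(\lambda)-e^{-y}P_2(\lambda)\,\Omega(\lambda-1),
\end{equation}
where
$$P_1(\lambda)=(\lambda_*-\lambda)(1-\lambda)A(\lambda),\qquad P_2(\lambda)=(\lambda_*+1-\lambda)(-\lambda)B(\lambda).$$

If $\Delta$ vanished identically, then $P_1$ and $P_2$ would have the same zeros with multiplicity. But the sums of their zeros differ by $\theta>0$. Hence $\Delta\not\equiv 0$.

\medskip

{\it Step 4: Counting zeros.} We claim that $\Delta$ has at least $J-1$ zeros, counted with multiplicity.

Assume first that the $2J+4$ zeros of $P_1P_2$ are distinct. Let $\nu(\lambda)$ be the number of zeros of $P_1$ in $(-\infty,\lambda]$, minus the corresponding number for $P_2$. Then
$$\nu=\sum_j\mathbf 1_{[a_j,b_j)}-\mathbf 1_{[0,1)}+\mathbf 1_{[\lambda_*,\lambda_*+1)}.$$
The intervals $[a_j,b_j)$ are disjoint, by \eqref{interlace}. So $\nu$ takes values in $\{-1,0,1,2\}$, and
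\begin{equation}\label{nu_sign}
\nu\leq 0\ \text{ on }[0,\min(1,\lambda_*)),\qquad \nu\geq 0\ \text{ elsewhere}.
\end{equation}

The zeros of $P_1P_2$ delimit $2J+3$ bounded intervals. Since $\nu$ starts at $0$ and moves by $\pm1$ at each zero, it is even on exactly $J+1$ of them. On each of these, $P_1$ and $P_2$ have the same sign. There are two possibilities for such an interval.

\begin{enumerate}[$\bullet$]
\item One endpoint is a zero of $P_1$ and the other is a zero of $P_2$. By \eqref{split}, $\Delta$ has opposite signs at the endpoints, and so vanishes inside.
\item Both endpoints are zeros of the same polynomial. Then $\nu$ passes monotonically through an even value, which means from $1$ to $-1$ or from $-1$ to $1$. By \eqref{nu_sign}, this occurs at most twice.
\end{enumerate}
Hence there are at least $(J+1)-2=J-1$ zeros.

In general, perturb $a_j$, $b_j$ and $\lambda_*$ slightly in $P_1$ and $P_2$, so that the zeros become distinct, and leave $\Omega$ unchanged. The count above used only \eqref{interlace}, $\lambda_*>0$ and $\Omega>0$. So the perturbed right sides of \eqref{split} have at least $J-1$ zeros in a fixed compact interval. They are entire, and converge locally uniformly to $\Delta\not\equiv 0$. The claim follows from Hurwitz's theorem.

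A nonzero polynomial with at least $J-1$ zeros cannot satisfy \eqref{degree}. This contradiction proves Proposition \ref{shape_prop}.
\qed

\section{Summary and conclusion}
\label{conclusion}

Starting from the stick-breaking form of the stationary distribution, we have found the largest number of modes that an $n$-state promoter can produce, for every $n$. Two modes require two states, three or four modes require three states, and five or more require four. No count of modes, by itself, implies more than four states.

For refractory promoters, the count carries information of a different kind. Within this model, a third mode shows that there are at least three inactive states and that detailed balance is broken. A second mode, when neither mode is at zero, already rules out detailed balance.

Our examples use large transcription rates, and some of their peaks are shallow. We have not estimated how many cells would be needed to detect them. Also, both examples are irreversible. We leave open whether detailed balance restores the bound of $n$ modes when there are several active states.

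\end{document}
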